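# Quantum walks: a direct proof of the Schur representation of symmetry indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological indices of a symmetric quantum walk can be read off from the values at $\pm1$ of a matrix Schur function. Cedzich, Geib, Grünbaum, Velázquez, Werner and Werner proved this by analyzing the poles and boundary values of matrix Carathéodory functions. We give a short, self-contained proof based on two elementary identities for a single operator. It covers all symmetry types of the tenfold way, includes the left and right indices, and assumes no translation invariance. The subspace defining the Schur function need not be finite-dimensional, and its cyclicity can be dropped at the cost of an explicit correction term.

## I. Introduction

Symmetry protected topological phases explain why certain bound states of a quantum system survive perturbations. Quantum walks, the discrete-time unitary evolutions of a particle on a lattice, are among the simplest systems with such phases [1]. In one dimension they were classified in [2, 3] by symmetry indices, which record how the symmetries act on the $\pm1$-eigenspaces of the walk and of its left and right halves.

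Without translation invariance these eigenspaces are out of reach of Fourier analysis. Cedzich, Geib, Grünbaum, Velázquez, Werner and Werner [4] showed that Schur functions give access to them. Their central theorem states that, if $f$ is the Schur function of a suitable finite-dimensional subspace with respect to the walk $W$, then $f(\pm1)$ are symmetric unitary matrices and
$$\operatorname{si}_\pm(W)=\operatorname{si}_\pm(f(\pm1)).$$
This reduction had been described without proof in [2]. A related method uses reflection matrices [5], and Schur functions have recently been applied to quasiperiodic walks [6].

The proof in [4], the only complete one known to us, begins with a theorem on matrix measures. The Carathéodory function is split into blocks around a mass point, and the poles of a determinant are compared with those of its cofactors. Unitarity is then obtained from boundary values, and a kernel is identified from Laurent expansions. Further arguments with cyclic subspaces carry these results from the measure back to the walk.

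Here we work with the walk throughout. If $Q$ projects onto the orthogonal complement of the chosen subspace, $f(z)$ is a compression of $(W-zQ)^{-1}$. We show that, under the hypotheses of [4], this inverse exists at $z=\pm1$, even when $\pm1$ are eigenvalues of $W$. There are therefore no poles to cancel. The two identities which prove invertibility also give the unitarity of $f(\pm1)$ and identify its eigenspace. Besides being shorter, the argument yields more:

- The subspace may be infinite-dimensional.
- An exact index formula holds without any cyclicity condition.
- The spectral gap which isolates $\pm1$ is at least as wide for $f(\pm1)$ as for $W$.

Several ingredients have precedents. The operator formula for $f$ comes from quantum recurrence [7, 8, 9] and identifies $f$ as a characteristic function. The unitarity of such functions at regular boundary points is classical [10, Chap. VI], and the same norm balance underlies the transducers of [11]. The correspondence between kernels is of the kind familiar from Schur complements and the Feshbach map. The closest relative of our Theorem III.1 is the criterion of Ryabtseva and Zagorodnyuk [12, Sect. 5] for eigenvalues of extensions of an isometry at points of regular type. General point masses of matrix measures are studied in [13]. None of these results is assumed below. Our contribution is the direct passage from the essential gap to the index formula. Its only spectral input is the elementary inequality (1), supplemented in Sect. V by Weyl's theorem on compact perturbations.

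Sect. II fixes the setting. Sect. III contains the main argument, Theorem III.1. The index formulas follow in Sect. IV and V, which recover Theorems IV.4–IV.6, Proposition IV.7, Theorem V.4 and Corollary V.5 of [4] (arXiv numbering). The short algebraic steps in these two sections are essentially those of [4] and are proved again for completeness. Sect. VI gives two examples.

## II. Symmetry indices of 1D quantum walks

We recall the definitions of [3, 4]. The Hilbert space $\mathcal H=\bigoplus_x\mathcal H_x$ is a sum of finite-dimensional **cells**, labelled by $\mathbb Z$ or by a part of it. Subspaces are understood to be closed, and $\mathbb D$ and $\mathbb T$ are the open unit disk and the unit circle. Three conditions on a unitary $W$ are relevant:

**(a)** $W$ satisfies the symmetries in a representation $\rho$ of a **symmetry type** $\mathsf S$ of the tenfold way. Besides the identity, $\rho$ contains none, one or all of the operators $\eta,\tau,\gamma$. The first two are antiunitary, the third is unitary, their squares are $\pm1$, and
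$$\eta W\eta^*=W,\qquad \tau W\tau^*=W^*,\qquad \gamma W\gamma^*=W^*.$$
The symmetries act cell by cell, and each cell admits a symmetric unitary without eigenvalues $\pm1$.

**(b)** The points $\pm1$ lie in **essential gaps** of $W$, i.e. outside its essential spectrum.

**(c)** The commutator of $W$ with the projection onto $\bigoplus_{x\ge0}\mathcal H_x$ is compact.

An **admissible unitary** satisfies (a) and (b). An **admissible walk** satisfies all three conditions.

By the spectral theorem, $\lambda\in\mathbb T$ lies in an essential gap exactly when $\mathcal H^{(\lambda)}=\ker(W-\lambda)$ is finite-dimensional, possibly zero, and for some $\delta>0$
$$\|(W-\lambda)\psi\|\ \ge\ \delta\,\operatorname{dist}(\psi,\mathcal H^{(\lambda)}),\qquad \psi\in\mathcal H. \tag{1}$$
Since $\|(W^*-\bar\lambda)\psi\|=\|(W-\lambda)\psi\|$, replacing $(W,\lambda)$ by $(W^*,\bar\lambda)$ changes neither this condition nor the eigenspace.

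The **symmetry index** of a representation $\rho$ of finite dimension $d$ is
$$\operatorname{si}(\rho)=\begin{cases} d \bmod 2, & \mathsf S=\{1,\eta\},\ \eta^2=1,\\ d\bmod 4, & \mathsf S=\{1,\eta,\tau,\gamma\},\ \eta^2=1,\ \tau^2=-1,\\ \operatorname{tr}\gamma, & \mathsf S=\{1,\gamma\},\ \text{ or }\ \mathsf S=\{1,\eta,\tau,\gamma\}\text{ with }\eta^2=\tau^2,\\ 0, & \text{otherwise},\end{cases} \tag{2}$$
where $\gamma^2=1$ in the third line. Only dimensions and traces occur in (2). Hence the index is additive under direct sums, and two representations intertwined by a linear bijection have the same index.

If a unitary $U$ satisfies the symmetries in $\rho$, they leave $\ker(U\mp1)=\ker(U^*\mp1)$ invariant. Whenever this space is finite-dimensional, one defines
$$\operatorname{si}_\pm(U)=\operatorname{si}\big(\rho\upharpoonright\ker(U\mp1)\big).$$
An admissible walk $W$ on the line also has **left and right indices**,
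$$\overleftarrow{\operatorname{si}}(W)=\operatorname{si}_+(W_L)+\operatorname{si}_-(W_L),\qquad \overrightarrow{\operatorname{si}}(W)=\operatorname{si}_+(W_R)+\operatorname{si}_-(W_R). \tag{3}$$
Here $W_L$ and $W_R$ are admissible unitaries on complementary left and right half-lines such that $W-W_L\oplus W_R$ is compact. By [3], the values (3) do not depend on this choice, and together with $\operatorname{si}_-(W)$ they label the topological phases.

## III. Schur functions in an essential gap

Let $W$ be a unitary on a Hilbert space $\mathcal H$, let $P$ be the orthogonal projection onto a subspace $\mathcal H_C$, and put $Q=1-P$. Compressions $PXP$ are regarded as operators on $\mathcal H_C$. The **Carathéodory function** $F$ and the **Schur function** $f$ of $\mathcal H_C$ are
$$F(z)=P(W+z)(W-z)^{-1}P,\qquad f(z)=z^{-1}(F(z)-1)(F(z)+1)^{-1},\qquad z\in\mathbb D.$$
We only need the following expression for $f$, known from [7, 8]:
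$$f(z)=P(W-zQ)^{-1}P. \tag{4}$$
To check it, call the right-hand side $h$ and put $g=P(W-z)^{-1}P$. Compressing the resolvent identity
$$(W-z)^{-1}=(W-zQ)^{-1}+z(W-zQ)^{-1}P(W-z)^{-1}$$
gives $g=h(1+zg)$. Since $F=1+2zg$, we get $F-1=zh(F+1)$, which is (4).

The next theorem contains all the analysis required for the index formulas. It involves neither cells nor symmetries.

**Theorem III.1.** *Let $\lambda\in\mathbb T$ lie in an essential gap of a unitary $W$, and let $f$ be the Schur function of any subspace $\mathcal H_C$. Then:*

*(i) $f$ continues analytically to a neighbourhood of $\lambda$, and $f(\lambda)$ is unitary.*

*(ii) $\ker(1-\lambda f(\lambda))=P\mathcal H^{(\lambda)}$.*

*Proof.* The subspace $\mathcal N=\mathcal H^{(\lambda)}\cap\mathcal H_C^\perp$ reduces both $W$ and $Q$. Restricting them to $\mathcal N^\perp\supset\mathcal H_C$ preserves $f$, the space $P\mathcal H^{(\lambda)}$ and the inequality (1). We may therefore assume that $\mathcal N=\{0\}$.

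Put $A=W-\lambda Q$, so that $W\psi=A\psi+\lambda Q\psi$ for all $\psi\in\mathcal H$. Taking squared norms and using $\|W\psi\|^2=\|P\psi\|^2+\|Q\psi\|^2$ gives
$$\|P\psi\|^2=\|A\psi\|^2+2\operatorname{Re}\langle A\psi|\lambda Q\psi\rangle, \tag{5}$$
while subtracting $\lambda\psi$ gives
$$(W-\lambda)\psi=A\psi-\lambda P\psi. \tag{6}$$

We claim that $A$ is invertible. Suppose that $A\psi_n\to0$ for some unit vectors $\psi_n$. Then $P\psi_n\to0$ by (5), and so $(W-\lambda)\psi_n\to0$ by (6). By (1) and $\dim\mathcal H^{(\lambda)}<\infty$, a subsequence converges to a unit vector in $\mathcal H^{(\lambda)}$. This vector is annihilated by $P$, contradicting $\mathcal N=\{0\}$. Thus $A$ is bounded below. The same argument for $(W^*,\bar\lambda)$ shows that $A^*$ is bounded below, which proves the claim. Consequently $W-zQ$ is invertible for $z$ near $\lambda$, and (4) provides the analytic continuation, with $f(\lambda)=PA^{-1}P$.

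Now take $u\in\mathcal H_C$ and $\psi=A^{-1}u$. Then $P\psi=f(\lambda)u$, and $A\psi=u$ is orthogonal to $Q\psi$. The identities (5) and (6) become
$$\|f(\lambda)u\|=\|u\|,\qquad (W-\lambda)A^{-1}u=(1-\lambda f(\lambda))u. \tag{7}$$
By the first one, $f(\lambda)$ is an isometry. Passing to $(W^*,\bar\lambda)$ shows that $f(\lambda)^*=P(A^*)^{-1}P$ is an isometry too, which proves (i). By the second one, $\ker(1-\lambda f(\lambda))=\mathcal H_C\cap A\mathcal H^{(\lambda)}$. This is (ii), because $A=\lambda P$ on $\mathcal H^{(\lambda)}$ by (6). ∎

Although it is not needed below, (7) also controls the size of the gap. With $u$ and $\psi$ as in the proof,
$$\|(f(\lambda)-\bar\lambda)u\|=\|(W-\lambda)\psi\|\ge\delta\operatorname{dist}(P\psi,P\mathcal H^{(\lambda)})=\delta\operatorname{dist}(u,P\mathcal H^{(\lambda)}).$$
The inequality uses (1) and $\|P\|\le1$. The last equality holds because $P\psi=f(\lambda)u$ and $P\mathcal H^{(\lambda)}$ is an eigenspace of the unitary $f(\lambda)$. Hence $f(\lambda)$ satisfies (1) at $\bar\lambda$ with the same $\delta$, for every choice of $\mathcal H_C$.

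## IV. From Schur functions to the indices $\operatorname{si}_\pm(W)$

Let $W$ be an admissible unitary with $\pm1$-eigenspaces $\mathcal H^\pm$. According to Theorem III.1, the only part of $\mathcal H^\pm$ which the Schur function of $\mathcal H_C$ misses is
$$\mathcal N^\pm=\mathcal H^\pm\cap\mathcal H_C^\perp .$$
The hypotheses of [4] make this part vanish. To state them, let $\mathcal T$ be the closed span of the spaces $W^n\mathcal H_C$, $n\in\mathbb Z$, and call $\mathcal H_C$ **cyclic** if $\mathcal T=\mathcal H$.

**Proposition IV.1.** *Let $W$ be an admissible unitary. Then:*

*(i) $\mathcal N^\pm=\{0\}$ if and only if $\mathcal H^\pm\subset\mathcal T$. In particular, this holds when $\mathcal H_C$ is cyclic.*

*(ii) $\mathcal N^\pm=\{0\}$ for $\mathcal H_C=\bigoplus_{|x|\le n}\mathcal H_x$ and all sufficiently large $n$.*

*Proof.* (i) An eigenvector of $W$ which is orthogonal to $\mathcal H_C$ is orthogonal to every $W^n\mathcal H_C$, so $\mathcal N^\pm=\mathcal H^\pm\cap\mathcal T^\perp$. Since $\mathcal T$ reduces $W$, we have $\mathcal H^\pm=(\mathcal H^\pm\cap\mathcal T)\oplus\mathcal N^\pm$.

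(ii) The spaces $\mathcal N^\pm$ are finite-dimensional and decrease with $n$. They eventually equal their intersection, which is zero because it is orthogonal to every cell. ∎

We come to the main theorem. For finite-dimensional $\mathcal H_C$, its statements (i) and (ii) are those of [4, Theorems IV.5 and IV.6].

**Theorem IV.2.** *Let $W$ be an admissible unitary for a representation $\rho$ of a symmetry type $\mathsf S$, and let $f$ be the Schur function of a $\rho$-invariant subspace $\mathcal H_C$. Then $f(\pm1)$ are unitaries satisfying the symmetries in the representation $\rho\upharpoonright\mathcal H_C$ of $\mathsf S$, and*
$$\operatorname{si}_\pm(W)=\operatorname{si}_\pm(f(\pm1))+\operatorname{si}(\rho\upharpoonright\mathcal N^\pm). \tag{8}$$
*If $\mathcal H_C$ is cyclic, or more generally if $\mathcal N^\pm=\{0\}$, then:*

*(i) $\pm1$ is an eigenvalue of $W$ if and only if it is an eigenvalue of $f(\pm1)$, and the multiplicities agree.*

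*(ii) $\operatorname{si}_\pm(W)=\operatorname{si}_\pm(f(\pm1))$.*

*Proof.* By Theorem III.1(i), $f$ is analytic at $\pm1$ and $f(\pm1)$ are unitary. Each symmetry $\sigma$ maps $\mathcal H_C$ onto itself because $\sigma^2=\pm1$, so it commutes with $P$ and $Q$. For real $r\in(-1,1)$, formula (4) gives, on $\mathcal H_C$,
$$\sigma f(r)\sigma^*=P(\sigma W\sigma^*-rQ)^{-1}P=\begin{cases}f(r), & \text{if }\sigma W\sigma^*=W,\\ f(r)^*, & \text{if }\sigma W\sigma^*=W^*.\end{cases}$$
Letting $r\to\pm1$ yields the symmetries of $f(\pm1)$.

By Theorem III.1(ii), $P$ maps $\mathcal H^\pm$ onto $\ker(f(\pm1)\mp1)$, with kernel $\mathcal N^\pm$. It therefore restricts to a linear bijection
$$\mathcal H^\pm\ominus\mathcal N^\pm\longrightarrow\ker(f(\pm1)\mp1)$$
between finite-dimensional $\rho$-invariant spaces. This bijection intertwines the symmetries, so the two spaces have the same index by (2). Additivity gives (8). When $\mathcal N^\pm=\{0\}$, the bijection gives (i), and (8) reduces to (ii). ∎

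Sums of cells are $\rho$-invariant. Hence Proposition IV.1(ii) shows that the indices $\operatorname{si}_\pm(W)$ of every admissible unitary are indices of finite matrices $f(\pm1)$.

## V. Decoupling and the left and right indices

A **decoupling** of $W$ is a unitary $V$ such that $VW=W_L\oplus W_R$ for an orthogonal decomposition $\mathcal H=\mathcal H_L\oplus\mathcal H_R$. It is called:

- **Compact** if $V-1$ is compact.
- **Local** if $(V-1)\mathcal H$ lies in a finite sum of cells.
- **Symmetry preserving** if $\mathcal H_L$ and $\mathcal H_R$ are the sums of cells over a left and a right half-line, and $VW$ satisfies the symmetries of $W$.

The left and right indices follow by applying Theorem IV.2 to each half.

**Theorem V.1.** *Let $VW=W_L\oplus W_R$ be a decoupling of a unitary $W$. Let $\mathcal H_C=\mathcal H_{LC}\oplus\mathcal H_{CR}$ contain $(V-1)\mathcal H$, where $\mathcal H_{LC}\subset\mathcal H_L$ and $\mathcal H_{CR}\subset\mathcal H_R$. Denote by $f,f_L,f_R$ the Schur functions of $\mathcal H_C,\mathcal H_{LC},\mathcal H_{CR}$ with respect to $W,W_L,W_R$. Then*
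$$f=(f_L\oplus f_R)V_C,\qquad V_C=V\upharpoonright\mathcal H_C. \tag{9}$$
*Suppose in addition that $W$ is an admissible walk, that $\mathcal H_C$ is $\rho$-invariant with $\mathcal N^\pm=\{0\}$, and that the decoupling is symmetry preserving and compact. (Compactness is automatic if $\dim\mathcal H_C<\infty$.) Then*
$$\overleftarrow{\operatorname{si}}(W)=\operatorname{si}_+(f_L(1))+\operatorname{si}_-(f_L(-1)),\qquad \overrightarrow{\operatorname{si}}(W)=\operatorname{si}_+(f_R(1))+\operatorname{si}_-(f_R(-1)). \tag{10}$$

*Proof.* The inclusion $(V-1)\mathcal H\subset\mathcal H_C$ means that $QV=Q$. Taking adjoints gives $V^*Q=Q$, and hence $VQ=Q$. Thus $V$ commutes with $P$, and
$$(W-zQ)^{-1}=(VW-zQ)^{-1}V,\qquad z\in\mathbb D.$$
Both $VW$ and $Q$ respect the decomposition $\mathcal H_L\oplus\mathcal H_R$, so compressing this identity gives (9).

Under the additional hypotheses, $W_L$ and $W_R$ satisfy the symmetries. They have essential gaps at $\pm1$ by Weyl's theorem, which says that unitaries differing by a compact operator have the same essential spectrum. The subspaces $\mathcal H_{LC}=\mathcal H_C\cap\mathcal H_L$ and $\mathcal H_{CR}=\mathcal H_C\cap\mathcal H_R$ are $\rho$-invariant. Finally, if $\phi\in\mathcal H_C^\perp$ and $VW\phi=\pm\phi$, then $W\phi=\pm V^*\phi=\pm\phi$, so $\phi\in\mathcal N^\pm=\{0\}$. Theorem IV.2(ii) therefore applies to $(W_L,\mathcal H_{LC})$ and to $(W_R,\mathcal H_{CR})$, and it turns (3) into (10). ∎

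For local decouplings, finitely many cells suffice.

**Corollary V.2.** *For a local symmetry preserving decoupling of an admissible walk, (9) and (10) hold with $\mathcal H_C=\bigoplus_{|x|\le n}\mathcal H_x$ for all sufficiently large $n$.*

*Proof.* This subspace is finite-dimensional and $\rho$-invariant, and it splits along the two half-lines. For large $n$ it contains $(V-1)\mathcal H$, and $\mathcal N^\pm=\{0\}$ by Proposition IV.1(ii). ∎

## VI. Examples

The following two examples lie outside the hypotheses of the original theorem.

### A. An infinite-dimensional subspace

Let $W$ be an admissible unitary which exchanges the sums $\mathcal H_e$ and $\mathcal H_o$ of the even and the odd cells, as coined walks do. Take $\mathcal H_C=\mathcal H_e$. No eigenvector of $W$ lies in $\mathcal H_o$, so $\mathcal N^\pm=\{0\}$. In the expansion $f(z)=\sum_{n\ge0}z^nP(W^*Q)^nW^*P$ of (4), only the term $n=1$ survives:
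$$f(z)=zU^*,\qquad U=W^2\upharpoonright\mathcal H_e .$$
For both signs, the $\pm1$-eigenspace of $f(\pm1)$ is $\ker(U-1)$. Theorem IV.2 gives $\operatorname{si}_+(W)=\operatorname{si}_-(W)=\operatorname{si}_+(U)$ for every symmetry type. This agrees with the constraint on chiral coined walks in [4, Theorem VII.2].

### B. A non-zero correction term

Take the symmetry type $\{1,\gamma\}$, with cells $\mathbb C^2$ and $\gamma_x=\operatorname{diag}(1,-1)$. Let $W=\bigoplus_xW_x$, where $W_1=\gamma_1$ and every other $W_x$ is the rotation by $\pi/2$. This is an admissible walk with $\operatorname{si}_\pm(W)=\pm1$. The Schur function of $\mathcal H_C=\mathcal H_0$ is the constant $W_0^*$, whose eigenvalues are $\pm i$. Thus $\operatorname{si}_\pm(f(\pm1))=0$, and the whole index comes from the last term of (8).
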